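# One complex, one degree: a short proof that extendability of maps is undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Čadek, Krčál, Matoušek, Vokřínek and Wagner proved that the extension problem for maps from $2k$-dimensional complexes to $(k-1)$-connected complexes is undecidable, even if the target or the source is fixed. We prove both statements, for all $k\ge2$, by one short construction. All the arithmetic is stored in a single fixed complex, and the input enters only as the degree of a map between spheres.

## 1. The theorem, earlier proofs, and what is new

"Complex" means finite simplicial complex, and maps are continuous. Fix $k\ge 2$ and put
$$Y=S^k\quad(k\text{ even}),\qquad Y=S^k\vee S^k\quad(k\text{ odd}).$$

**Theorem 1** (Čadek, Krčál, Matoušek, Vokřínek, Wagner [1, Theorem 1.1]).

**(a)** *No algorithm decides, given complexes $A\subseteq X$ with $\dim X=2k$ and a simplicial map $A\to Y$, whether this map extends over $X$.*

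**(b)** *There are fixed complexes $A\subseteq X$ with $\dim X=2k$ such that no algorithm decides, given a $(k-1)$-connected complex $Y'$ and a simplicial map $A\to Y'$, whether this map extends over $X$.*

### Earlier proofs

The proof in [1] first shows that two special kinds of quadratic Diophantine systems, symmetric and skew-symmetric, are undecidable. It encodes them by Whitehead products in four constructions, one for each part and each parity of $k$, using Hilton's theorem. It then triangulates these constructions algorithmically, using simplicial sets.

Filakovský, Wagner and Zhechev [3] observed that in (a) one may take $A=Y$ and the identity map. The simplest proof I know of is Skopenkov's [7], which covers (a) and this retraction form, but not (b). It avoids simplicial sets. It still quotes both Diophantine normal forms from [1], and it needs effective PL representatives for arbitrary integer combinations of Whitehead products. Manin [5] extends the method to other targets.

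### What is new

We deduce both parts from the following statement, which I have not found in the literature.

**Theorem 2.** *Let $E$ be a computably enumerable set of positive integers. There are*

- *complexes $A\subseteq X$, where $\dim X=2k$ and $A$ is a wedge of three $k$-spheres, and*
- *a computable sequence of complexes $Y_1,Y_2,\dots$ of dimension at most $k+1$, each containing $A$ and $Y$ as subcomplexes and deformation retracting onto $Y$,*

*such that for every $n\ge1$ the following are equivalent:*

1. *$n\in E$;*
2. *the inclusion $A\to Y_n$ extends over $X$;*
3. *the identity of $Y$ extends over the complex $X\cup_AY_n$.*

*Theorem 2 implies Theorem 1.* Take $E$ undecidable. Each $Y_n$ is $(k-1)$-connected, so (1)⇔(2) gives part (b). Since $k+1\le 2k$, the complex $X\cup_A Y_n$ has dimension $2k$. Hence (1)⇔(3) gives part (a), already in retraction form. ∎

In particular, (b) holds even when all targets are homotopy equivalent to $Y$, which for even $k$ is a sphere.

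Three things make the proof simpler.

- **The equation is fixed.** The complex $X$ is chosen once, so no Whitehead product has to be triangulated by an algorithm. The reduction only wraps a $3n$-gon around a triangle.
- **Part (b) has no construction of its own.** We never compute a group $\pi_{2k-1}$, so Hilton's theorem is not needed.
- **There are no normal forms.** One list of relations encodes an arbitrary polynomial for both parities of $k$. The relations (R1) in Section 3 replace the skew-symmetric systems and the accompanying treatment of 2-torsion.

The idea of encoding multiplication by Whitehead products is from [1]. So are the ideas of taking two copies of each unknown and of using a double mapping cylinder to keep the triangulation of a source fixed. Naming monomials by new unknowns is classical. Our fixed source is larger than the one in [1], because the polynomial is stored in the source instead of the target.

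## 2. Preliminaries

### Quoted results

From logic we use the Davis–Putnam–Robinson–Matiyasevich theorem [2, 6], on which the earlier proofs also rest.

**DPRM theorem.** *For every computably enumerable set $E$ of positive integers there is $p\in\mathbb Z[z_0,\dots,z_m]$ such that, for $n\ge 1$, we have $n\in E$ if and only if $p(n,z_1,\dots,z_m)=0$ has an integer solution.*

(The usual version has positive unknowns. Replace each of them by $1$ plus a sum of four squares.)

From topology we use degrees, cup products, the Hurewicz theorem, and the following textbook facts.

- **Homotopy extension** [4, Proposition 0.16, Corollary 0.20]. Let $L\subseteq K$ be complexes. Whether a map on $L$ extends over $K$ depends only on its homotopy class. If the inclusion $L\to K$ is a homotopy equivalence, then $K$ deformation retracts onto $L$, keeping $L$ fixed.
- **Simplicial approximation** [4, Theorem 2C.1]. A map of complexes is homotopic to a simplicial map defined on a subdivision of the source.
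- **Whitehead products** [8, Chapter X]. The product $[\,\cdot\,,\cdot\,]\colon\pi_k(Z)\times\pi_k(Z)\to\pi_{2k-1}(Z)$ is natural in $Z$, is bilinear, and satisfies $[\beta,\alpha]=(-1)^k[\alpha,\beta]$. By its definition, $[\alpha,\beta]=0$ if and only if the map $S^k\vee S^k\to Z$ given by $\alpha,\beta$ extends over $S^k\times S^k$.

We take homotopy groups only of simply connected spaces, so we need not distinguish based from free homotopy classes.

### Notation

Let $C_{3n}$ be the cycle with vertices $0,1,\dots,3n-1$. The join
$$S_n=C_{3n}*\partial\Delta^{k-1}$$
is a triangulated $k$-sphere with base vertex $0$. Write $S=S_1$, and triangulate $Y$ as $S$ or $S\vee S$.

For even $k$, let $a=b\in\pi_k(Y)$ be the class of the identity, so $\pi_k(Y)=\mathbb Za$. For odd $k$, let $a,b$ be the classes of the two inclusions $S\to Y$, so $\pi_k(Y)=\mathbb Za\oplus\mathbb Zb$.

### Two standard lemmas

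We include the proofs for completeness.

**Lemma 3.** *The element $[a,b]$ has infinite order.*

*Proof.* Suppose $q[a,b]=[qa,b]=0$. Then some map $F\colon S^k\times S^k\to Y$ restricts to $qa$ and $b$ on the two factors. Since $H^{2k}(Y)=0$, any two classes in $F^*H^k(Y)$ have cup product zero.

Let $e_1,e_2$ be the standard basis of $H^k(S^k\times S^k)$, so that $e_1e_2$ generates $H^{2k}(S^k\times S^k)\cong\mathbb Z$. For even $k$, the group $F^*H^k(Y)$ contains $qe_1+e_2$, whose square is $2q\,e_1e_2$. For odd $k$, it contains $qe_1$ and $e_2$, whose product is $q\,e_1e_2$. In both cases $q=0$. ∎

**Lemma 4** (simplicial mapping cylinder). *From a simplicial map $\varphi\colon P\to Q$ one can compute a complex $M(\varphi)$ of dimension at most $\max(\dim P+1,\dim Q)$ that contains $P$ and $Q$ as disjoint full subcomplexes. It deformation retracts onto $Q$, and the resulting retraction equals $\varphi$ on $P$. In particular, the inclusion of $P$ is homotopic to $\varphi$ in $M(\varphi)$.*

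*Proof.* Number the vertices of $P$ as $1,\dots,N$. For a simplex $\sigma$ of $P$ and a vertex $j\in\sigma$, put
$$\sigma_j=\{i: i\in\sigma,\ i\le j\}\cup\{\varphi(i): i\in\sigma,\ i\ge j\}.$$
Let $M(\varphi)$ consist of $Q$ and all faces of all the $\sigma_j$. The claims about dimension and full subcomplexes are immediate.

Let $M_j$ be the full subcomplex spanned by $Q$ and $1,\dots,j$. A simplex of $M_j$ containing $j$ lies in some $\sigma_l$ with $j\in\sigma$ and $l\ge j$. It therefore lies in $\sigma_j$, which is a simplex of $M_j$ containing $\varphi(j)$. So sliding the vertex $j$ linearly to $\varphi(j)$ deformation retracts $M_j$ onto $M_{j-1}$. Do this for $j=N,\dots,1$. ∎

All gluings below are along subcomplexes that are full in at least one of the two pieces, so they yield simplicial complexes.

## 3. The fixed complex

Fix $E$, and take $p$ from the DPRM theorem. Let $D$ be the set of all monomials in $z_0,\dots,z_m$ of degree at most $\max(1,\deg p)$, including the monomial $1$. Write $p=\sum_{\mu\in D}c_\mu\,\mu$.

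Let $W$ be a wedge of copies of $S$, two for each $\mu\in D$, and denote their classes by $s_\mu,t_\mu\in\pi_k(W)$. Let $A=S\vee S\vee S\subseteq W$ consist of the spheres $s_1$, $t_1$ and $s_{z_0}$. A map to $Y$ from a complex containing $A$ has **type $n$** if its restrictions to these three spheres represent $a$, $b$ and $na$, respectively.

Call the following elements of $\pi_{2k-1}(W)$ and $\pi_k(W)$ the **relators**:

$$[s_\mu,s_1]-[s_1,s_\mu],\qquad [t_\mu,t_1]-[t_1,t_\mu]\qquad(\mu\in D),\tag{R1}$$

$$[s_\mu,t_\nu]-[s_{\mu\nu},t_1]\qquad(\mu,\nu,\mu\nu\in D),\tag{R2}$$

$$\sum_{\mu\in D}c_\mu s_\mu.\tag{R3}$$

Represent each relator, once and for all, by a simplicial map $\varphi\colon P\to W$, where $P$ is a triangulated sphere of dimension $2k-1$ or $k$. Let $X$ be the union along $W$ of the complexes $M(\varphi)\cup_P\operatorname{Cone}(P)$. Then $\dim X=2k$.

A map $F\colon W\to Y$ extends over $X$ if and only if $F_*$ kills every relator. Indeed, by Lemma 4, $F$ always extends over $M(\varphi)$, and every such extension is homotopic on $P$ to $F\varphi$. It extends further over the cone exactly when $F\varphi$ is null-homotopic.

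**Proposition 5.** *A map $X\to Y$ of type $n$ exists if and only if $n\in E$.*

*Proof.* Suppose $n\in E$, and choose an integer zero of $p$ with $z_0=n$. Let $x_\mu$ be the value of the monomial $\mu$ at this zero. Choose $F\colon W\to Y$ with $F_*s_\mu=x_\mu a$ and $F_*t_\mu=x_\mu b$. It has type $n$. By bilinearity, $F_*$ kills (R1) and sends (R2) to $(x_\mu x_\nu-x_{\mu\nu})[a,b]=0$. It sends (R3) to $(\sum c_\mu x_\mu)\,a=0$. So $F$ extends over $X$.

Conversely, let $F\colon W\to Y$ be the restriction of a map $X\to Y$ of type $n$, so that $F_*$ kills the relators. We claim that
$$F_*s_\mu=x_\mu a,\qquad F_*t_\mu=y_\mu b$$
for some integers $x_\mu,y_\mu$. For even $k$ this is automatic. For odd $k$, write $F_*s_\mu=ua+vb$. Then (R1) gives
$$0=[ua+vb,\,a]-[a,\,ua+vb]=-2v\,[a,b],$$
so $v=0$ by Lemma 3. The same argument with $a$ and $b$ exchanged applies to $t_\mu$.

Since $F$ has type $n$, we have $x_1=y_1=1$ and $x_{z_0}=n$. By (R2) and Lemma 3,
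$$x_\mu y_\nu=x_{\mu\nu}\qquad\text{whenever }\mu,\nu,\mu\nu\in D.$$
Taking $\mu=1$ gives $y_\nu=x_\nu$, and hence $x_\mu x_\nu=x_{\mu\nu}$. By induction on degree, $x_\mu$ is the value of $\mu$ at the point $(n,x_{z_1},\dots,x_{z_m})$. By (R3), $p$ vanishes at this point. Thus $n\in E$. ∎

## 4. Feeding in the number $n$

**Lemma 6.** *Given $n\ge1$, one can compute a complex $Y_n$ of dimension at most $k+1$, containing $A$ and $Y$, such that $Y_n$ deformation retracts onto $Y$ and every retraction $Y_n\to Y$ has type $n$.*

*Proof.* The vertex maps $i\mapsto\lfloor i/n\rfloor$ and $i\mapsto i\bmod 3$ are simplicial maps $C_{3n}\to C_3$ of degrees $1$ and $n$. Joining with the identity of $\partial\Delta^{k-1}$ is an iterated suspension. It therefore gives based simplicial maps $S_n\to S$ of degrees $1$ and $n$.

Put $A_n=S\vee S\vee S_n$, and define simplicial maps
$$A\xleftarrow{\ h\ }A_n\xrightarrow{\ g\ }Y$$
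as follows. The map $h$ is the identity on the first two spheres and the degree $1$ map on the third, so it is a homotopy equivalence. The map $g$ consists of the inclusions $a$ and $b$ on the first two spheres, and of the degree $n$ map followed by the inclusion $a$ on the third. Set
$$Y_n=M(h)\cup_{A_n}M(g).$$
This complex is computable from $n$ and has dimension at most $k+1$.

Since $h$ is a homotopy equivalence, so is the inclusion $A_n\to M(h)$, by Lemma 4. Hence $M(h)$ deformation retracts onto $A_n$. Consequently $Y_n$ deformation retracts onto $M(g)$, and then onto $Y$.

Both $h$ and $g$ are homotopic in $Y_n$ to the inclusion of $A_n$. So every retraction $r\colon Y_n\to Y$ satisfies $rh\simeq rg=g$. As $h$ has degree $1$ on each sphere, $r$ has type $n$. ∎

## 5. Proof of Theorem 2

Take $A\subseteq X$ from Section 3 and $Y_n$ from Lemma 6. Let $r\colon Y_n\to Y$ be the final map of a deformation retraction.

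**(1)⇒(2).** By Proposition 5 there is a map $F\colon X\to Y\subseteq Y_n$ of type $n$. The maps $F|_A$ and $r|_A$ represent the same classes on the three spheres of the wedge $A$, so they are homotopic. Moreover, $r|_A$ is homotopic in $Y_n$ to the inclusion of $A$. By homotopy extension, this inclusion extends over $X$.

**(2)⇒(3).** An extension $X\to Y_n$ of the inclusion, together with the identity of $Y_n$, retracts $X\cup_AY_n$ onto $Y_n$. Compose this retraction with $r$.

**(3)⇒(1).** A retraction $X\cup_AY_n\to Y$ restricts to a retraction $Y_n\to Y$, so it has type $n$ by Lemma 6. Applying Proposition 5 to its restriction to $X$ gives $n\in E$. ∎
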